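\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\tj}{\mathrm{tj}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rsim}{\overset{r}{\sim}}
\newcommand{\csim}{\overset{c}{\sim}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

\title{The Exact Obstruction to the Mather-Yau Theorem}
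\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic $p>0$ an isolated hypersurface singularity need not be determined by its Tjurina algebra or by its Milnor algebra, and the known substitutes for the Mather-Yau theorem use larger algebras. We compute the exact obstruction to the original theorem. A power series $f$ is determined by its Milnor algebra over $K[[f]]$ if and only if the automorphism group scheme of this algebra is smooth. The number of moduli of series sharing the algebra is the number of its non-integrable derivations. For contact equivalence, the codimension of a singularity among those with the same Tjurina algebra is the difference of the corresponding numbers for the Tjurina algebra and for the local ring. We deduce that the original theorem holds for general singularities of every multiplicity once $p$ exceeds a bound depending only on the number of variables. We also prove that it holds for flat Tjurina algebras in mixed characteristic, with no condition on $p$.
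\end{abstract}

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p\ge 0$. We write $R=K[[\x]]=K[[x_1,\dots,x_n]]$, $\m$ for its maximal ideal, $\partial_i=\partial/\partial x_i$, and $\Theta=\bigoplus_i R\partial_i$. To $f\in\m$ and $k\ge0$ we attach
\[
\begin{array}{ll}
A(f)=R/\langle f\rangle, & \text{the local ring,}\\[3pt]
\jj(f)=\langle\partial_1f,\dots,\partial_nf\rangle, & \text{the Jacobian ideal,}\\[3pt]
\tj(f)=\langle f\rangle+\jj(f), & \text{the Tjurina ideal,}\\[3pt]
T_k(f)=R/(\langle f\rangle+\m^k\jj(f)), & \text{the $k$-th Tjurina algebra,}\\[3pt]
M_k(f)=R/\m^k\jj(f), & \text{the $k$-th Milnor algebra.}
\end{array}
\]
The classical algebras are $T(f)=T_0(f)$ and $M(f)=M_0(f)$, of dimensions $\tau(f)$ and $\mu(f)$. Unless stated otherwise, $M_k(f)$ is regarded as a $K[[t]]$-algebra through $t\mapsto f$.

We write $f\rsim g$ (\emph{right equivalence}) if an automorphism of $R$ carries $f$ to $g$, and $f\csim g$ (\emph{contact equivalence}) if one carries $\langle f\rangle$ to $\langle g\rangle$. We say that $T_k(f)$ \emph{determines} $f$ if every $g\in\m$ with $T_k(g)\cong T_k(f)$ is contact equivalent to $f$. The same phrase for $M_k(f)$ refers to right equivalence. Over the complex numbers one has:

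\begin{theorem}[{Mather and Yau \cite{MY82}, Yau \cite{Yau84}}]\label{MY}
A germ $f\in\mathbb C\{\x\}$ with an isolated singularity is determined up to contact equivalence by $T(f)$, and up to right equivalence by the $\mathbb C\{t\}$-algebra $M(f)$.
\end{theorem}

Both assertions fail for $p>0$, already in one variable: $x^{p+1}$ and $x^p+x^{p+1}$ have the same Tjurina algebra and the same Milnor algebra. Greuel and Pham asked how much of Theorem \ref{MY} survives, and proved:

\begin{theorem}[{\cite[Corollaries 2.3 and 2.5]{GP17}}]\label{GP}
Let $f\in\m^2$. If $\tau(f)<\infty$, then $T_k(f)$ determines $f$ for $k\ge2\tau(f)$. If $\mu(f)<\infty$, then $M_k(f)$ determines $f$ for $k\ge2\mu(f)$.
\end{theorem}

Kerner \cite{Ker22} strengthened this theorem and extended it to maps and to non-isolated singularities. Nguyen \cite{Ngu24} proved a version for higher Nash blowup algebras, and Svoray \cite{Svo25} one over complete local rings. These results rest on determinacy estimates and give sufficient conditions. They do not tell which singularities are determined by the classical algebras, or how many singularities share a given algebra.

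We answer these questions in terms of the following notion. A $K$-derivation $\xi$ of a $K$-algebra $B$ is \emph{integrable} \cite{Mat82} if some $K[[z]]$-algebra automorphism of $B[[z]]$ is congruent to $\mathrm{id}+z\xi$ modulo $z^2$. The integrable derivations form a submodule $\IDer(B)\subset\Der(B)$, and we put
\[
\delta(B)=\dim_K\Der(B)/\IDer(B).
\]

Suppose that $B$ is local and finite dimensional. Then $\Der(B)$ is the Lie algebra of the group scheme $\Aut(B)$. The reduced subgroup is smooth and contains every $K[[z]]$-point, so its Lie algebra is $\IDer(B)$. Hence
\begin{equation}\label{defect}
\delta(B)=\dim_K\Der(B)-\dim\Aut(B),
\end{equation}
and $\delta(B)=0$ exactly when $\Aut(B)$ is smooth. For $p=0$ this always holds, by Cartier's theorem \cite[11.4]{Wat79}.

Two variants will be needed. The number $\delta^*(B)$ is defined using only the derivations which preserve the maximal ideal. For all algebras considered here these include the integrable ones. If $B$ is a $K[[t]]$-algebra, $\delta_t(B)$ is defined using only $K[[t]]$-linear derivations and automorphisms. The analogue of \eqref{defect} holds for both.

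We use the lifting lemma \cite[Lemma I.1.23]{GLS07}, by which an isomorphism between two quotients of $R$ is induced by an automorphism of $R$. We also use Tougeron's lemma in the following form, where Jacobian ideals are taken with respect to $\x$. Its short proof is recalled in Section 3.

\begin{theorem}[{cf. \cite{Tou68}}]\label{Tou}
Let $\Lambda$ be a complete Noetherian local ring, $\fn$ the maximal ideal of $\Lambda[[\x]]$, and $\fc\subset\fn$ an ideal. Let $f\in\Lambda[[\x]]$ satisfy $\jj(f)\subset\fn$. If $h\in\fc\,\jj(f)^2$ (resp. $h\in\fc\,\tj(f)^2$), there is a $\Lambda$-automorphism $\varphi$ with $\varphi(x_i)-x_i\in\fc\,\jj(f)$ and $\varphi(f)=f+h$ (resp. $\langle\varphi(f)\rangle=\langle f+h\rangle$).
\end{theorem}

\section{Results}

The sets of power series below are preimages of constructible subsets of a jet space $R/\m^N$. Irreducibility and codimension refer to these subsets and do not depend on $N$. We begin with contact equivalence.

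\begin{theorem}\label{contact}
Let $f\in\m^2$ with $\tau(f)<\infty$, and let $k\ge0$. The set of all $g\in\m$ with $T_k(g)\cong T_k(f)$ is irreducible. The codimension in this set of the contact class of $f$ is
\[
\delta(T(f))-\delta(A(f))\quad\text{if }k=0,\qquad
\delta^*(T_k(f))-\delta^*(A(f))\quad\text{if }k\ge1.
\]
\end{theorem}

In particular $\delta(A(f))\le\delta(T(f))$. We call $f$ \emph{harmonic} if equality holds. The word is borrowed from the work of Gaffney, Hauser and M\"uller \cite{GH85, HM86}, where an analogous dichotomy governs non-isolated complex singularities.

\begin{corollary}\label{contact1}
Let $f\in\m^2$ with $\tau(f)<\infty$.\\
i) Two harmonic singularities with isomorphic Tjurina algebras are contact equivalent. A singularity which is not harmonic is never determined by its Tjurina algebra.\\
ii) $\Aut(T(f))$ is smooth if and only if $T(f)$ determines $f$ and $\delta(A(f))=0$.\\
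iii) If $f$ is weighted homogeneous of degree not divisible by $p$, then $T(f)$ determines $f$ if and only if $\Aut(T(f))$ is smooth.
\end{corollary}

For right equivalence the answer depends on the algebra alone.

\begin{theorem}\label{right}
Let $f\in\m^2$ with $\mu(f)<\infty$, and let $k\ge0$. The following are equivalent:\\
i) $M_k(f)$ determines $f$.\\
ii) The $g\in\m$ with $M_k(g)\cong M_k(f)$ form finitely many right classes.\\
iii) The group scheme $\Aut_{K[[t]]}(M_k(f))$ is smooth.\\
In general the set of these $g$ is irreducible, and every right class in it has codimension $\delta_t(M_k(f))$.
\end{theorem}

\begin{corollary}\label{right1}
i) If two isolated critical points $f(\x)$ and $f'(\y)$ in disjoint sets of variables are determined by their Milnor algebras, then so is $f+f'$.\\
ii) Let $p>0$ and $f=x_1^{a_1+1}+\dots+x_n^{a_n+1}$ with $a_i\ge1$ and $p\nmid a_i+1$. Let $q_i$ be the largest power of $p$ dividing $a_i$. Then for $k=0$ the codimensions in Theorems \ref{contact} and \ref{right} both equal
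\[
\sum_{i:\ p\mid a_i}\ \prod_{j\ne i}\Big\lceil\frac{a_j}{q_i}\Big\rceil .
\]
Thus either algebra determines $f$ if and only if $p\nmid a_1\cdots a_n$.
\end{corollary}

Shoshitaishvili \cite{Sho76} showed that a quasi-homogeneous complex singularity is determined by $M(f)$ even without the action of $t$. This also fails for $p>0$ \cite[Remark 2.6]{GP17}. To state what replaces it, let $Z(f)$ be the space of elements $b$ of the maximal ideal of $M(f)$ with $db=0$ in $\Omega_{M(f)/K}$.

\begin{theorem}\label{abstract}
Let $f\in\m^2$ with $\mu(f)<\infty$. The set of all $g\in\m$ with $M(g)\cong M(f)$ as $K$-algebras is irreducible, and every right class in it has codimension $\delta(M(f))+\dim_KZ(f)$. It is a single class if and only if $\Aut_K(M(f))$ is smooth and $Z(f)=0$.
\end{theorem}

The smoothness criterion can be verified for singularities whose Milnor and Tjurina numbers are arbitrarily large compared with $p$.

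\begin{theorem}\label{general}
Let $n\ge2$ and $p>0$.\\
i) Suppose $p(s-26)\ge4ns$, for instance $p\ge 8n$ and $s\ge52$. There is a non-empty Zariski open set of pairs $(F,G)$ of forms of degrees $s$ and $s+1$ such that every $f\in F+G+\m^{s+2}$ is determined by $T(f)$ and by $M(f)$.\\
ii) There is a number $p_0(n)$ such that, for $p\ge p_0(n)$ and every $s\ge2$, a general $f\in\m^s$ is determined by $T(f)$ and by $M(f)$.
\end{theorem}

Here ``general'' means that a suitable jet of $f$ lies in a non-empty Zariski open set. Our last theorem shows that the obstruction disappears over rings such as the Witt vectors $W(K)$, although $p$ is not invertible there. The algebras and the equivalences are now defined over the coefficient ring $\Lambda$.

\begin{theorem}\label{mixed}
Let $\Lambda$ be a complete discrete valuation ring of characteristic $0$ with residue field $K$, and let $f,g\in\Lambda[[\x]]$.\\
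i) Suppose that $T(f)$ is a non-zero finite free $\Lambda$-module. Then $f\csim g$ if and only if $T(f)\cong T(g)$ as $\Lambda$-algebras.\\
ii) Suppose that the image of $f$ in $R$ lies in $\m^2$ and has finite Milnor number. Then $f\rsim g$ if and only if $M(f)\cong M(g)$ as $\Lambda[t]$-algebras.
\end{theorem}

\begin{remark}
{\rm (1) By \eqref{defect}, computing $\delta(T(f))$ or $\delta_t(M_k(f))$ takes one system of linear equations and the dimension of one explicit affine scheme. So Theorem \ref{right} decides, for each given $f$ and $k$, whether $M_k(f)$ determines $f$.\\
(2) For $p=0$, Cartier's theorem and Theorems \ref{contact} and \ref{right} give the Mather-Yau theorem over any algebraically closed field, without reduction to $\mathbb C$.\\
(3) Suppose that $f\in\m^2$ has a lift $\tilde f\in\Lambda[[\x]]$ with $T(\tilde f)$ finite and free, and that the spaces of derivations of its two fibres have the same dimension. The dimension of a group scheme cannot drop under specialization, so $\delta(T(f))=0$ and $T(f)$ determines $f$.\\
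(4) Freeness is needed in Theorem \ref{mixed} i). Over $W(K)$, both $p+x^{p+1}$ and $p+x^p+x^{p+1}$ have Tjurina algebra $K[x]/\langle x^p\rangle$, but their reductions have different orders.\\
(5) A harmonic singularity may share its Tjurina algebra with non-harmonic ones. These then lie in the closure of its contact class. An example is $x^p$, which is harmonic, together with $x^{p+1}$.\\
(6) We do not know whether the bound on $p$ in Theorem \ref{general} can be made independent of $n$.}
\end{remark}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{Tou}]
Let $\nabla f$ be the column of partial derivatives. Write $f(\x+v)=f+v^T\nabla f+v^TQ(\x,v)v$ and $h=(\nabla f)^TC\,\nabla f$, where $C$ has entries in $\fc$. If $v=X\nabla f$, then $f(\x+v)=f+h$ follows from
\[
X^T=C-X^TQ(\x,X\nabla f)X.
\]
The right side is an $\fn$-adic contraction on matrices with entries in $\fc$, so a solution exists. The entries of $v$ lie in $\fn^2$, hence $\x\mapsto\x+v$ is an automorphism. For $h\in\fc\,\tj(f)^2$, write $f+h=(1+a)(f+h')$ with $a\in\fc$ and $h'\in\fc\,\jj(f)^2$, and apply the first case.
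\end{proof}

We treat the two equivalences together. Fix $f\in\m^2$ and $k\ge0$, and put
\[
\fa(g)=\langle g\rangle+\m^k\jj(g)\ \ \text{(contact case)},\qquad \fa(g)=\m^k\jj(g)\ \ \text{(right case)}.
\]
Let $\fa=\fa(f)$ and $B=R/\fa$, and assume that $\ell=\dim_KB$ is finite. Let $Y$ be the set of $g\in\m$ with $R/\fa(g)\cong B$, as $K$-algebras in the contact case and as $K[[t]]$-algebras in the right case. By the chain and product rules, $Y$ is a union of equivalence classes.

Fix $N\ge2\ell+1$. Every $g\in Y$ satisfies $\m^\ell\subset\fa(g)$, so $\fa(g+h)=\fa(g)$ for $h\in\m^N$ by Nakayama's lemma. We shall see that $Y\subset\m^2$, and then $g+h$ is equivalent to $g$ by Theorem \ref{Tou}. We therefore compute all dimensions in $R/\m^N$. Let $\cR$ be the reduced algebraic group of automorphisms of $R/\m^N$. It is an open subset of $(\m/\m^N)^n$, and its Lie algebra is $\m\Theta/\m^N\Theta$.

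We compute separately the codimensions in $R$ of $Y$ and of the class of $f$. Write $\tau_1(f)=\dim_KT_1(f)$.

\begin{proposition}\label{fibre}
The set $Y$ is constructible, irreducible and contained in $\m^2$. Its codimension in $R$ is
\[
\begin{array}{ll}
\tau(f)+n-\delta(B) & \text{in the contact case with }k=0,\\[2pt]
\tau_1(f)-\delta^*(B) & \text{in the contact case with }k\ge1,\\[2pt]
\mu(f)+n-\delta_t(B) & \text{in the right case.}
\end{array}
\]
\end{proposition}

\begin{proof}
Let $\delta$ stand for $\delta(B)$, $\delta^*(B)$ or $\delta_t(B)$, according to the case. Consider the vector space
\[
L=\{h\in\fa\mid\m^k\jj(h)\subset\fa\}\supset\m^N.
\]
For $k=0$ this is the primitive ideal of \cite{Pel88}, which also underlies the reconstruction method of \cite{OR22}.

Let $U$ be the set of $g$ with $\fa(g)=\fa$. In the right case we require in addition that $g-f\in\fa$. Then $U$ is contained in the affine space $f+L$, which equals $L$ in the contact case. Every $g\in f+L$ satisfies $\fa(g)\subset\fa$, with equality exactly when the natural generators of $\fa(g)$ span $\fa/\m\fa$. So $U$ is a non-empty open subset of $f+L$. Moreover $U\subset\m^2$: for $k=0$ because $g\in\m$ and $\jj(g)\subset\m$, and for $k\ge1$ because $\fa\subset\m^2$.

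By the lifting lemma, $Y$ is the image of the map $\cR\times U\to R/\m^N$, $(\varphi,g)\mapsto\varphi(g)$. Hence $Y$ is constructible, irreducible and contained in $\m^2$. Every non-empty fibre of this map is isomorphic to
\[
H=\{\varphi\in\cR\mid\varphi(\fa)=\fa,\ \varphi(f)-f\in\fa\}.
\]
It follows that
\begin{equation}\label{count}
\codim Y=\dim R/L-(\dim\cR-\dim H).
\end{equation}

Put $D=\Theta$ if $k=0$ and $D=\m\Theta$ if $k\ge1$, and let
\[
D_\fa=\{\xi\in D\mid\xi(\fa)\subset\fa,\ \xi f\in\fa\}.
\]
Then $D_\fa/\fa\Theta$ is the space of derivations of $B$ used in the definition of $\delta$. Only the right case with $k\ge1$ needs a comment. There $\xi f\in\m\,\jj(f)$ already forces $\xi\in\m\Theta$, since the $\partial_if$ are minimal generators of the $\m$-primary ideal $\jj(f)$.

By the lifting lemma, $H$ maps onto the automorphism group of $B$ (over $K[[t]]$ in the right case). The kernel consists of the $\varphi$ with $\varphi(x_i)-x_i\in\fa$, and has dimension $\dim\fa\Theta/\m^N\Theta$. Thus \eqref{defect} gives $\dim H=\dim D_\fa/\m^N\Theta-\delta$, that is,
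\begin{equation}\label{index}
\dim\cR-\dim H=\dim D/D_\fa-\dim D/\m\Theta+\delta.
\end{equation}

The main point is that the unknown terms $\dim R/L$ and $\dim D/D_\fa$ cancel. For $\xi\in D$ and $\eta\in\m^k\Theta$ we have $[\xi,\eta]\in\m^k\Theta$, and therefore
\[
\xi(\eta f)\equiv\eta(\xi f)\mod\fa.
\]
So $\xi(\m^k\jj(f))\subset\fa$ if and only if $\m^k\jj(\xi f)\subset\fa$. This means that
\[
\xi\in D_\fa\iff\xi f\in L.
\]
Put $W=Df+\langle f\rangle$ in the contact case and $W=Df$ in the right case. Then $L\subset\fa\subset W$, and $\langle f\rangle\subset L$ in the contact case. Hence $\xi\mapsto\xi f$ induces an isomorphism $D/D_\fa\cong W/L$. With \eqref{count} and \eqref{index} we obtain
\[
\codim Y=\dim R/W+\dim D/\m\Theta-\delta.
\]
This is the asserted value in each case. In the right case with $k\ge1$ we use $\dim R/\m\,\jj(f)=\mu(f)+n$.
\end{proof}

Part i) of the next proposition expresses the separability of the right orbit map, which is due to Svoray \cite[Section 3]{Svo26}. We include a proof. The contact orbit map can be inseparable \cite[Example 2.9]{GP18}, and part ii) shows that $\delta^*(A(f))$ measures this.

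\begin{proposition}\label{orbit}
i) In the right case, the class of $f$ has codimension $\mu(f)+n$ in $R$.\\
ii) In the contact case, the class of $f$ has codimension
\[
\tau_1(f)-\delta^*(A(f))=\tau(f)+n-\delta(A(f)).
\]
\end{proposition}

\begin{proof}
By an \emph{arc} we mean a $K[[z]]$-automorphism $\varphi$ of $R[[z]]$ which preserves $\m R[[z]]$ and is the identity modulo $z$. Its \emph{velocity} is the $\xi\in\m\Theta$ with $\varphi\equiv\mathrm{id}+z\xi$ modulo $z^2$. For a reduced closed subgroup $\Sigma\subset\cR$, let $\fs\subset\m\Theta$ be the preimage of its Lie algebra. As $\Sigma$ is smooth, $\dim\cR-\dim\Sigma=\dim\m\Theta/\fs$, and $\fs$ is the set of velocities of the arcs which induce $K[[z]]$-points of $\Sigma$. Below, $\Sigma$ is a reduced stabilizer. Since $K[[z]]$ is reduced, these are then just the arcs which stabilize the object in question.

i) Let $\Sigma$ be the stabilizer of $f$ modulo $\m^N$, and let $\fk=\{\xi\in\m\Theta\mid\xi f\in\m^N\}$. Then $\fs\subset\fk$.

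Conversely, let $\xi\in\fk$. Since $\xi f\in\jj(f)^2$ and the $\partial_if$ form a regular sequence, we have $\xi\in\jj(f)\Theta$. Put $F=f+z\,\xi f$. By Nakayama's lemma $\jj(F)=\jj(f)R[[z]]$. The arc $\alpha\colon x_i\mapsto x_i+z\xi(x_i)$ therefore satisfies $\alpha(f)-F\in z^2\jj(F)^2$. Theorem \ref{Tou} gives an arc $\psi$ of velocity $0$ with $\psi(F)=\alpha(f)$. Now $\psi^{-1}\alpha$ has velocity $\xi$ and fixes $f$ modulo $\m^N$.

Hence $\fs=\fk$. The orbit has dimension $\dim\m\,\jj(f)/\m^N$, so its codimension is $\mu(f)+n$.

ii) Let $\Sigma$ be the stabilizer of the ideal $\fb=\langle f\rangle+\m^N$, and let $\fk=\{\xi\in\m\Theta\mid\xi f\in\fb\}\supset\fs$. The unit multiples of $f$ are the generators of $\fb/\m^N$ and form an open subset of it. Counting as in \eqref{count}, and using $\m\Theta/\fk\cong(\langle f\rangle+\m\,\jj(f))/\fb$, we find that the contact class has codimension
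\begin{equation}\label{class}
\dim R/\fb-\dim\m\Theta/\fs=\tau_1(f)-\dim\fk/\fs.
\end{equation}

Let $\Theta_f=\{\xi\in\Theta\mid\xi f\in\langle f\rangle\}$, so that $\Der(A(f))=\Theta_f/f\Theta$. Let $\Theta_f^{\rm int}$ be the preimage of $\IDer(A(f))$. An element $\xi$ lies in $\Theta_f^{\rm int}$ exactly when some automorphism $\mathrm{id}+z\xi+\cdots$ of $R[[z]]$ preserves $fR[[z]]$. Such an automorphism preserves $\tj(f)R[[z]]$, hence its radical $\m R[[z]]$, and so it is an arc. Thus $\Theta_f^{\rm int}\subset\Theta_f\cap\fs$. We claim that
\begin{equation}\label{two}
\Theta_f\cap\fs=\Theta_f^{\rm int}\qquad\text{and}\qquad(\Theta_f\cap\m\Theta)+\fs=\fk.
\end{equation}

Let $\xi\in\Theta_f\cap\fs$ be the velocity of an arc $\varphi$ stabilizing $\fb$. As $\xi f\in\langle f\rangle$, we can write $\varphi(f)=u(f+h)$ with $u$ a unit and $h\in z^2\m^NR[[z]]$. By Theorem \ref{Tou} there is an arc $\psi$ of velocity $0$ with $\langle\psi(f)\rangle=\langle\varphi(f)\rangle$. Then $\psi^{-1}\varphi$ integrates $\xi$, which proves the first equality.

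Next let $\xi\in\fk$, say $\xi f\equiv h$ modulo $\langle f\rangle$ with $h\in\m^N$. Theorem \ref{Tou} gives an arc carrying $\langle f\rangle$ to $\langle f+zh\rangle$. Its velocity $\xi'$ lies in $\fs$, and $\xi-\xi'\in\Theta_f$. This proves the second equality.

By \eqref{two}, $\fk/\fs\cong(\Theta_f\cap\m\Theta)/\Theta_f^{\rm int}$ has dimension $\delta^*(A(f))$. So \eqref{class} is the first expression in the statement. The exact sequence
\[
0\to\Theta_f/(\Theta_f\cap\m\Theta)\to\Theta/\m\Theta\to\tj(f)/(\langle f\rangle+\m\,\jj(f))\to0
\]
shows that $\delta(A(f))-\delta^*(A(f))=n-\tau_1(f)+\tau(f)$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact}]
Subtract the codimension in Proposition \ref{fibre} from the one in Proposition \ref{orbit} ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{contact1}]
Theorem \ref{contact} applies to every $g\in Y$, with the same set $Y$. So $g$ is harmonic exactly when its class is dense in $Y$. Two dense constructible subsets of $Y$ meet, and a class which is not dense is not all of $Y$. This proves i).

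If $\delta(T(f))=0$, then $\delta(A(g))=0$ for every $g\in Y$, because a codimension is non-negative. All these $g$ are harmonic, hence equivalent to $f$. Conversely, if $T(f)$ determines $f$, then $\delta(T(f))=\delta(A(f))$. This proves ii).

Let $f$ have weights $w_i$ and degree $d$ with $p\nmid d$. Euler's relation gives $\tau(f)=\mu(f)$. Every unit is a $d$-th power $v^d$, and $v^df=f(v^{w_1}x_1,\dots,v^{w_n}x_n)$. So the contact class of $f$ equals its right class. The two parts of Proposition \ref{orbit} now give $\delta(A(f))=0$, and iii) follows from ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{right}]
Apply Propositions \ref{fibre} and \ref{orbit} i) to any $g\in Y$. They show that its right class has codimension $\delta_t(B)$ in $Y$. If $\delta_t(B)=0$, all classes are dense, so there is only one. If $\delta_t(B)>0$, finitely many classes cannot cover $Y$.
\end{proof}

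\begin{proof}[Proof of Corollary \ref{right1}]
i) Every $K$-derivation of $M(f)$ lifts to $\Theta$ and hence kills the class of $f$. The derivations of $M(f+f')=M(f)\otimes M(f')$ are sums of derivations $\xi\otimes b$, with $\xi\in\Der(M(f))$ and $b\in M(f')$, and of the symmetric expressions. By Theorem \ref{right}, $\xi$ is integrated by some $\sum_iz^i\varphi_i$ fixing $f$. Then $\sum_iz^i\varphi_i\otimes b^i$ integrates $\xi\otimes b$ and fixes $f+f'$. Hence $\delta_t(M(f+f'))=0$.

ii) Here $B=T(f)=M(f)=K[\x]/\langle x_1^{a_1},\dots,x_n^{a_n}\rangle$, the element $t$ acts by zero, and $\delta(A(f))=0$ as shown above. It remains to compute $\delta(B)$.

The derivations of $B$ are the $\sum c_i\partial_i$ with $c_i\in x_iB$ whenever $p\nmid a_i$. Let $\bar c_i$ be the class of $c_i$ in $B/x_iB$. Suppose that $\varphi$ integrates $\sum c_i\partial_i$ and that $p\mid a_i$. The coefficient of $z^{q_i}$ in $\varphi(x_i)^{a_i}=0$ is $(a_i/q_i)x_i^{a_i-q_i}c_i^{q_i}$, and therefore $\bar c_i^{\,q_i}=0$.

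Conversely, suppose that $\bar c_i^{\,q_i}=0$ whenever $p\mid a_i$. Then $(x_i+zc_i)^{q_i}$ is a multiple of $x_i^{q_i}$ for every $i$, so $x_i\mapsto x_i+zc_i$ defines an automorphism of $B[[z]]$.

Finally, $\bar c_i^{\,q_i}=0$ says that $\bar c_i$ contains no monomial $\x^\alpha$ with $q_i\alpha_j<a_j$ for all $j\ne i$. Counting these monomials gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
We follow the proof of Proposition \ref{fibre} in the right case with $k=0$. Now $H$ is the full stabilizer of $\fa=\jj(f)$, and $U$ is open in
\[
L'=\{g\in\m\mid\jj(g)\subset\fa\}.
\]
The space $D_\fa$ is unchanged, because the condition $\xi f\in\fa$ is automatic. So \eqref{index} holds with $\delta=\delta(M(f))$. The set in question is therefore irreducible of codimension
\[
\mu(f)+n-\delta(M(f))-\dim L'/L.
\]
The class of $g\in\m$ lies in $Z(f)$ exactly when $dg\equiv dh$ modulo $\sum_i\fa\,dx_i$ for some $h\in\fa$, that is, when $g\in L'+\fa$. Since $L'\cap\fa=L$, we get $L'/L\cong Z(f)$. We conclude by Proposition \ref{orbit} i), as for Theorem \ref{right}.
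\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Corollary \ref{contact1} ii) and Theorem \ref{right}, it suffices to show that $\delta(T(f))=\delta_t(M(f))=0$.

i) We show that all derivations of the two algebras vanish to high order, and then integrate them by a truncated exponential. The hypothesis implies that $p$ is odd and $s>26$. Choose $d$ equal to $\lfloor(s+1)/4\rfloor$ or $\lfloor(s+1)/4\rfloor-1$ with $p\nmid d$, and put $r=d-5$. Then $r\ge(s-26)/4$, so
\begin{equation}\label{pr}
pr\ge ns.
\end{equation}
We impose two open conditions on $(F,G)$.

\smallskip
\noindent(a) The hypersurface $F=0$ in $\mathbb P^{n-1}$ is smooth, and $G$ vanishes at no common zero of the $\partial_iF$ in $\mathbb P^{n-1}$.

\smallskip
\noindent(b) After setting $x_1=1$, the $2n+1$ polynomials
\[
F,\qquad\partial_jF,\quad\partial_2\partial_jF\quad(2\le j\le n),\qquad G,\qquad\partial_2G
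\]
satisfy no non-trivial linear relation with coefficients in $K[x_2,\dots,x_n]$ of degree at most $d-3$.

\smallskip
\noindent\emph{Step 1: both conditions can be met.} If $F=0$ is smooth, the common zero set of the $\partial_iF$ misses this hypersurface and hence is finite. So (a) holds for a suitable $G$.

For (b), take the forms which for $x_1=1$ become
\[
F=1+x_2^d+x_2^{2d}+\sum_{j\ge3}x_j^d(1+x_2^d),\qquad G=x_2^{3d}+x_2^{4d}.
\]
A relation reads $QF+Q'G=0$, where
\[
Q=a+\sum_{j\ge2}b_j\partial_j+\sum_{j\ge2}c_j\partial_2\partial_j,\qquad Q'=a'+b'\partial_2.
\]
These operators shift each exponent of a monomial by an amount between $-2$ and $d-3$. The monomials of $F$ and $G$ are distinct and all their exponents are multiples of $d$. Hence $Q$ kills each monomial of $F$, and $Q'$ kills each monomial of $G$.

The monomial $1$ gives $a=0$. The monomials $x_2^d$ and $x_2^{2d}$ give
\[
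b_2x_2+(d-1)c_2=b_2x_2+(2d-1)c_2=0,
\]
so $b_2=c_2=0$. For $j\ge3$, the monomial $x_j^d$ then gives $b_j=0$, and $x_2^dx_j^d$ gives $c_j=0$. Finally $a'x_2+3db'=a'x_2+4db'=0$ gives $Q'=0$.

Thus (a) and (b) hold together on a non-empty open set. From now on $(F,G)$ lies in this set and $f\in F+G+\m^{s+2}$.

\smallskip
\noindent\emph{Step 2: $\m^{ns+1}\subset\jj(f)$.} The ideal of initial forms of $\jj(f)$ contains the $\partial_iF$. If $p\nmid s$, these have no common projective zero, by Euler's relation. If $p\mid s$, the ideal also contains $G$, the initial form of $\sum x_i\partial_if$. In both cases, by (a), it contains a regular sequence of $n$ forms of degree $s+1$. It therefore contains all forms of degree $ns+1$, and Nakayama's lemma gives the claim.

\smallskip
\noindent\emph{Step 3: if $\xi\in\Theta$ preserves $\tj(f)$ or $\jj(f)$, then $\xi\in\m^{r+1}\Theta$.} We may assume $\xi\ne0$. There are $\eta\in\Theta$ and $b\in R$ such that the operator $P=\xi\circ\partial_2-\eta-b$ kills $f$. Let $P_w$ be its part of degree $w$. It is formed from the terms of degree $w+2$, $w+1$ and $w$ in the coefficients of $\xi$, $\eta$ and $b$, respectively. Take the least $w$ for which these terms are not all zero, and denote them by $\xi_i$, $\eta_i$ and $\beta$. The two lowest terms of $Pf=0$ are
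\begin{equation}\label{lowest}
P_wF=0,\qquad P_{w+1}F+P_wG=0.
\end{equation}
For a form $\Phi$ of degree $e$, we set $x_1=1$ and eliminate $\partial_1$ by Euler's relation. This gives
\begin{align*}
P_w\Phi={}&\sum_{j\ge2}(\xi_j-x_j\xi_1)\,\partial_2\partial_j\Phi+(e-1)\xi_1\,\partial_2\Phi\\
&-\sum_{j\ge2}(\eta_j-x_j\eta_1)\,\partial_j\Phi-(e\eta_1+\beta)\Phi.
\end{align*}
The coefficients have degree at most $w+3$. In the analogous formula for $P_{w+1}$ they have degree at most $w+4$.

Suppose that $w+4\le d-3$. By (b), the first equation in \eqref{lowest} yields
\begin{gather*}
\xi_j=x_j\xi_1\ \ (j\ge2),\qquad\eta_j=x_j\eta_1\ \ (j\ge3),\\
\eta_2=x_2\eta_1+(s-1)\xi_1,\qquad\beta=-s\eta_1.
\end{gather*}
Consequently $P_wG=\xi_1\partial_2G-\eta_1G$. By (b) again, the second equation yields $\xi_1=\eta_1=0$. Then all $\xi_i$, $\eta_i$ and $\beta$ vanish, contrary to the choice of $w$. So $w\ge d-6$, and the coefficients of $\xi$ have order at least $d-4=r+1$.

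\smallskip
\noindent\emph{Step 4: integration.} Let $\xi$ be a derivation of $B=T(f)$ or $B=M(f)$, and put $\varphi=\sum_{i<p}z^i\xi^i/i!$. For $u,v\in B$, the difference $\varphi(u)\varphi(v)-\varphi(uv)$ is a combination of the products $\xi^i(u)\xi^j(v)$ with $1\le i,j<p$ and $i+j\ge p$. By Step 3 these lie in $\m^{pr+2}B$, which is zero by \eqref{pr} and Step 2. So $\varphi$ is an automorphism of $B[[z]]$ integrating $\xi$. It fixes the class of $f$, because $\xi$ kills that class. This proves i).

\smallskip
ii) Part i) covers all $s\ge52$ as soon as $p\ge8n$. It remains to exclude finitely many primes for each $s\le51$. Consider the affine space over $\mathbb Z$ of polynomials with terms of degrees $s,\dots,ns+2$. The condition $\m^{ns+1}\subset\jj(f)+\m^{ns+2}$ defines an open subscheme $V$, which contains the $\mathbb Q$-point $\sum x_i^s$. If the jet of a power series $f$ lies in $V$, then $T(f)$ and $M(f)$ depend only on this jet.

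After shrinking $V$, these algebras are the fibres of two finite free $\mathcal O_V$-algebras. Their automorphism group schemes, over $\mathcal O_V$ and over $\mathcal O_V[t]$ respectively, are of finite type over $V$. By Cartier's theorem their generic fibres are smooth. So they are smooth over a non-empty open subscheme of $V$, and this subscheme meets the fibre over all but finitely many primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Equivalent series have isomorphic algebras, so only the converses need proof. Let $\pi$ be a uniformizer, $S=\Lambda[[\x]]$ and $\fn=\langle\pi,\x\rangle$. Write $\fa(\cdot)$ for $\tj(\cdot)$ in case i) and for $\jj(\cdot)$ in case ii), and put $\fa=\fa(f)$. In case ii) the sequence $\pi,\partial_1f,\dots,\partial_nf$ is a system of parameters of the regular ring $S$. So $S/\fa$ is non-zero, finite and free over $\Lambda$ in both cases.

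The given isomorphism is induced by an automorphism of $S$. Indeed, lift its reduction to an automorphism of $R$. The images of $x_i$ in $R$ and in $S/\fa(g)$ agree modulo $\langle\pi\rangle+\fa(g)$, so they have a common lift to $S$, and these lifts define the automorphism. We may therefore assume that $\fa(g)=\fa$ and $g-f\in\fa$.

As in \cite{MY82}, we consider the pencil $F=f+z(g-f)$. We write $F_c$ for its value at $z=c\in\Lambda$. Whether the generators of $\fa(F_c)$ span $\fa/\fn\fa$ depends only on the residue $\bar c\in K$, and it is an open condition satisfied by $\bar c=0$. Thus $\fa(F_c)=\fa$ for $\bar c$ outside a finite set. Nakayama's lemma also gives $\fa(F)=\fa S[[z]]$, whence
\begin{equation}\label{inf}
\partial F/\partial z\in\fa(F).
\end{equation}

Let $\chi_i$ be the characteristic polynomial of $x_i$ on $S/\fa$, and let
\[
\fb=\langle\chi_1(x_1)^3,\dots,\chi_n(x_n)^3\rangle\subset\fa^3\subset\fn\fa^2.
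\]
Each $\chi_i$ is a Weierstrass polynomial, so $C=S/\fb$ is free over $\Lambda$ with a finite monomial basis. Changing $f$ or $g$ by an element of $\fb$ affects neither our assumptions nor, by Theorem \ref{Tou}, the equivalence classes. So we may assume that $f$ and $g$ are polynomials.

\smallskip
\noindent\emph{Step 1: $F$ is trivial over $\Lambda[[z]]$.} We remove the powers of $z$ one at a time; compare \cite[Section 4]{Ker22} over a field. By the chain and product rules, \eqref{inf} is preserved by $\Lambda[[z]]$-automorphisms of $S[[z]]$, and in case i) by multiplication with units.

Suppose that such operations have transformed $F$ into a series $F'\equiv f+z^eh$ modulo $z^{e+1}$, where $e\ge1$ and $h\in S$. Then $\fa(F')\subset\fa S[[z]]+\langle z^e\rangle$. Taking the coefficient of $z^{e-1}$ in \eqref{inf} for $F'$, we find $eh\in\fa$. Since $S/\fa$ has no additive torsion, $h\in\fa$. Write $h=af+\sum c_i\partial_if$, with $a=0$ in case ii). Then
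\[
(1-z^ea)\,F'(x_1-z^ec_1,\dots,x_n-z^ec_n)\equiv f\mod z^{e+1}.
\]
The process converges $z$-adically. Inverting the result, we obtain $u,y_1,\dots,y_n\in S[[z]]$ with
\begin{equation}\label{triv}
F=u\,f(y_1,\dots,y_n),\qquad u\equiv1,\quad y_i\equiv x_i\mod z,
\end{equation}
and with $u=1$ in case ii). The automorphism $x_i\mapsto y_i$ preserves $\fa S[[z]]$. It therefore preserves $\fn S[[z]]$, the radical of $(\langle\pi\rangle+\fa)S[[z]]$. So $y_i|_{\x=0}\in\pi\Lambda[[z]]$.

\smallskip
\noindent\emph{Step 2: $F_c$ is equivalent to $f$ for $\bar c$ outside a finite set.} Take as unknowns the coefficients of $u$ and of the $y_i$ in the monomial basis of $C$, writing the constant term of $y_i$ as $\pi w_i$. In case ii) keep $u=1$. The equation $F=uf(\y)$, read modulo $\fb$, is then a finite system of polynomial equations over $\Lambda[z]$. By \eqref{triv} it has a solution in $\Lambda[[z]]$.

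We apply Artin's approximation theorem \cite[Theorem 1.10]{Art69}. For an algebra of finite type over an excellent Dedekind domain, it allows a solution in the completion at a prime to be approximated by one in the henselization. We obtain a solution in an \'etale $\Lambda[z]$-algebra $E$, which agrees with \eqref{triv} at a $K$-point over $\langle\pi,z\rangle$. After localizing $E$ near this point, $u(0)$ and $\det(\partial_jy_i)(0)$ are units of $E$.

The image of $\Spec E/\pi E$ in the affine line over $K$ is open and non-empty. If $\bar c$ lies in it, Hensel's lemma gives a $\Lambda$-algebra map $E\to\Lambda$ with $z\mapsto c$. Under this map the solution becomes a unit $u$ and an automorphism $\varphi$ of $S$ with $u\varphi(f)-F_c\in\fb$. If also $\fa(F_c)=\fa$, then $F_c$ is equivalent to $f$ by Theorem \ref{Tou}. This completes Step 2.

\smallskip
By symmetry, $F_c$ is also equivalent to $g$ for $\bar c$ outside a finite set. As $K$ is infinite, $f$ and $g$ are equivalent.
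\end{proof}

\end{document}
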